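\documentclass[reqno]{amsart}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=violet]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\oCat}{\omega\mathbf{Cat}}
\newcommand{\Gaunt}{\mathbf{Gaunt}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\Str}{\mathcal{S}\mathrm{tr}}
\newcommand{\Wk}{\mathcal{W}\mathrm{k}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\CSeg}{\mathrm{CSeg}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Map}{\mathrm{Map}}
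\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Paths}{\mathrm{Path}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Gl}[1]{\mathsf{C}^{#1}}
\newcommand{\Fl}[1]{\mathsf{F}^{#1}}
\newcommand{\Es}[1]{\mathsf{E}^{#1}}
\newcommand{\Ew}[1]{\mathbb{E}^{#1}}
\newcommand{\BG}{\mathsf{B}G}
\newcommand{\EG}{\widetilde{\mathsf{B}}G}

\begin{document}

\title{The homotopy theory of strict \texorpdfstring{$\omega$}{ω}-categories and its universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the $\infty$-category presented by the folk model structure on strict $\omega$-categories: it consists of the \emph{complete Segal presheaves of spaces on finite polygraphs}.
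Thus to strictify a weak $\omega$-category is exactly to extend it from globular sums to all finite polygraphs.
We deduce that strict $\omega$-categories form the universal theory of $\omega$-categories in which all diagrams commute, and that this theory has automorphism group $(\mathbb{Z}/2)^\omega$.
Its stabilisation is the derived category of $\mathbb{Z}$, so polygraphic homology is its universal homology theory.
We also show that a weak $4$-groupoid can have arbitrarily many inequivalent strictifications.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In this paper we determine the homotopy theory of strict $\omega$-categories and describe how it lies over that of weak $\omega$-categories.
By the former we mean the $\infty$-category $\Str$ presented by the folk model structure of Lafont, M\'etayer and Worytkiewicz \cite{LMW}.
Our weak $\omega$-categories are the non-algebraic ones: Segal $\Theta$-spaces which are complete in the sense of Rezk \cite{Rezk,Loubaton}, and in which every coinductively invertible cell is invertible (cf.\ \cite{ORW-cores}).
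They form an $\infty$-category $\Wk$, and there is a forgetful functor $U\colon\Str\to\Wk$ with a left adjoint $\St$.

The $\infty$-category $\Wk$ is given by generators and relations.
An object of it assigns a space to each globular sum, subject to a gluing condition and a completeness condition.
In contrast, $\Str$ is defined as a localisation, and we know of no earlier intrinsic description of it.
Globular sums cannot serve as generators, since $U$ is not full even on $\omega$-groupoids; the cup square $K(\ZZ,2)\to K(\ZZ,4)$ has no strict model.

Our main result (Theorem~\ref{thm:main}) is that it suffices to replace globular sums by \emph{finite polygraphs}.
Call a presheaf of spaces on the category $\Pol$ of finite polygraphs \emph{Segal} if it turns cell attachments into pullbacks.
Then there is a pullback square of $\infty$-categories
\begin{equation}\label{eqn:main-square}
\begin{tikzcd}
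\Str \arrow[r,hook] \arrow[d,"U"'] & \Seg(\Pol) \arrow[d,"\text{restriction}"]\\
\Wk \arrow[r,hook] & \Seg(\Theta).
\end{tikzcd}
\end{equation}
In particular, a weak $\omega$-category is equivalent to a strict one if and only if it extends to a Segal presheaf on $\Pol$, and the space of its strictifications is the space of such extensions.

The intuition is as follows.
Two endomorphisms of an identity $1$-cell commute, by the Eckmann--Hilton argument.
In a strict $\omega$-category they commute in exactly one way, whereas in a weak one there is a way for each of infinitely many braids.
Such a configuration of cells is a finite polygraph but not a globular sum, and an extension to $\Pol$ removes all ambiguities of this kind coherently.
We turn this intuition into a universal property (Theorem~\ref{thm:universal}): $\Str$ is initial among the theories under $\Wk$ in which \emph{all diagrams commute}, meaning that the finitely generated free objects form an ordinary category.
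Consequently a coherence theorem of Mac Lane's type always entails a strictification theorem.
We also obtain a strict counterpart of the unicity theorem of Barwick and Schommer-Pries \cite{BSP}: the only autoequivalences of $\Str$ are the reversals of cells (Theorem~\ref{thm:unicity}).

We then use \eqref{eqn:main-square} to measure the distance between the two theories.
The stabilisation of $\Wk$ is the $\infty$-category of spectra, while that of $\Str$ turns out to be the derived category of $\ZZ$ (Theorem~\ref{thm:stable}).
This characterises M\'etayer's polygraphic homology \cite{Metayer} as the universal homology theory of strict $\omega$-categories.
It also suggests that the Steenrod square $\Sq^2$ should be invisible in $\Str$.
From this observation we construct, for each $m$, a weak $4$-groupoid with finite homotopy groups which has more than $m$ pairwise inequivalent strictifications (Theorem~\ref{thm:nonunique}).
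So strictness is a \emph{structure} on a weak $\omega$-category, and it is not determined even up to non-canonical equivalence.

The key input is a recent theorem of Fujii, Hoshino and Maehara \cite{FHM}.
They show that the folk trivial cofibrations are generated by the suspensions of the coherent walking $\omega$-equivalence of \cite{OR,HLOR}.
These objects are built using only binary composites and identities, and this is why completeness of a presheaf on $\Pol$ can be read off from its restriction to $\Theta$.
(See \cite{HL,ORW-walking} for other comparisons between inductive and coinductive invertibility.)
The algebraic weak $\omega$-categories of Batanin and Leinster, which are the main subject of \cite{FHM}, are not treated here.

Our method draws on several earlier ideas: Dugger's presentations of model categories \cite{Dugger}, Henry's use of finite cell complexes to compare algebraic models of homotopy types \cite{Henry}, and Frey's consideration of models of a clan in spaces \cite{Frey}.
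The way we recognise the globes in Theorem~\ref{thm:unicity} is taken from \cite{BSP}.
The linear nature of strict $\omega$-\emph{groupoids} is classical \cite{BH}, and Proposition~\ref{prop:hurewicz} is a close relative of results of Simpson \cite{Simpson} and Ara \cite{Ara} on the simply connected case.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls the folk model structure, the walking equivalences and Segal $\Theta$-spaces.
In Section~\ref{sec:completeness} we express completeness by means of walking equivalences, and in Section~\ref{sec:polygraphs} we establish \eqref{eqn:main-square}.
The universal property and the unicity theorem occupy Section~\ref{sec:universal}.
We compute the stabilisation of $\Str$ in Section~\ref{sec:homology}, and construct inequivalent strictifications in Section~\ref{sec:nonunique}.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and states the results that we quote.
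We use the theory of presentable $\infty$-categories \cite{HTT} freely, and call a functor \emph{cocontinuous} if it preserves small colimits.

\subsection{The folk model structure}
Let $\oCat$ be the ordinary category of strict $\omega$-categories and strict $\omega$-functors.
We write $\Gl{n}$ for the $n$-globe and $\iota^n\colon\partial\Gl{n}\to\Gl{n}$ for the inclusion of its boundary.
Composition along a $j$-cell is written $u\ast_j v$, in diagrammatic order; for $n$-cells we abbreviate $\ast_{n-1}$ to $\ast$.

The \emph{equivalences} in a strict $\omega$-category form the largest class of cells of positive dimension with the following property: for each member $u\colon x\to y$ there are cells $v,w\colon y\to x$ and members
\begin{equation}\label{eqn:witnesses}
p\colon u\ast v\to\id_x\qquad\text{and}\qquad q\colon w\ast u\to\id_y.
\end{equation}
This agrees with the definition by a two-sided inverse, and $v$ and $w$ are then equivalences too \cite[Section~3]{FHM}.
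Identities and composites of equivalences are equivalences \cite[Proposition~4.4]{LMW}.
We write $x\sim y$ if there is an equivalence $x\to y$.
A strict $\omega$-category is \emph{gaunt} if all of its equivalences are identities.

A strict $\omega$-functor $f\colon A\to B$ is a \emph{weak equivalence} if each object of $B$ is equivalent to some $fx$, and if for all parallel cells $x,x'$ of $A$ and each $u\colon fx\to fx'$ there is $\bar u\colon x\to x'$ with $f\bar u\sim u$.

\begin{theorem}[{\cite[Theorem~4.39, Lemmas~4.6 and~4.9]{LMW}}]\label{thm:LMW}
There is a combinatorial model structure on $\oCat$ with these weak equivalences, whose cofibrations are generated by the maps $\iota^n$, and in which every object is fibrant.
Trivial fibrations reflect equivalences.
If $e\colon x\to y$ is an equivalence $n$-cell of $A$, then whiskering $e\ast_{n-1}-\colon A(y,z)\to A(x,z)$ is a weak equivalence between hom $\omega$-categories.
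\end{theorem}

Let $\gamma\colon\oCat\to\Str$ be the $\infty$-categorical localisation at the weak equivalences.
We use the following general facts about model categories; see \cite[Chapter~7]{Cisinski}.
The $\infty$-category $\Str$ is presentable, and it is also the localisation of the subcategory of cofibrant objects.
On cofibrant objects, $\gamma$ preserves coproducts, pushouts along cofibrations and transfinite composites of cofibrations.
Since all objects are fibrant, $\gamma$ preserves pullbacks along fibrations.

\subsection{Walking equivalences}\label{subsec:walking}
For $n\geq1$, let $\Fl{n}$ be obtained from $\Gl{n}$, whose top cell we call $u$, by freely attaching cells $v,w,p,q$ as in \eqref{eqn:witnesses}.
Put $\Es{n,0}=\Gl{n}$, and let $\Es{n,m+1}$ be obtained by gluing two copies of $\Es{n+1,m}$ to $\Fl{n}$, one along $p$ and one along $q$.
We call $u$ and all the copies of $p$ and $q$ \emph{marked}.
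Thus $\Es{n,m+1}$ also arises from $\Es{n,m}$ by gluing a copy of $\Fl{n+m}$ to each marked $(n+m)$-cell.
Let $\Es{n}$ be the colimit over $m$, and let $j^n\colon\Gl{n-1}\to\Es{n}$ pick out the source of $u$.

\begin{theorem}[{\cite[Sections~5 and~6]{FHM}}]\label{thm:FHM}
The maps $j^n$ for $n\geq1$ form a generating set of trivial cofibrations.
A map $f\colon A\to B$ is a fibration if and only if it is an \emph{$\omega$-equifibration}, that is, for each cell $x$ of $A$, every equivalence with source $fx$ lifts to an equivalence with source $x$.
\end{theorem}

\subsection{Segal \texorpdfstring{$\Theta$}{Θ}-spaces}
Let $\Theta\subseteq\oCat$ be the full subcategory of globular sums.
A presheaf of spaces on $\Theta$ is \emph{Segal} if it sends the canonical decomposition of each globular sum into globes to a limit.
Such presheaves form a presentable $\infty$-category $\Seg(\Theta)$.
The functor $A\mapsto\Hom(-,A)$ identifies $\oCat$ with the category of set-valued Segal presheaves \cite{Berger}.

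We regard globular sums as objects of $\Seg(\Theta)$, and define $\partial\Gl{n}$ there by $\partial\Gl{0}=\emptyset$ and $\partial\Gl{n}=\Gl{n-1}\amalg_{\partial\Gl{n-1}}\Gl{n-1}$.
For $X\in\Seg(\Theta)$ put $X_n=X(\Gl{n})$ and $X(\partial\Gl{n})=\Map(\partial\Gl{n},X)$.
The fibre of $X_n\to X(\partial\Gl{n})$ over $(x,y)$ is written $X_n(x,y)$.
For two points $a,b$ of this fibre, $\Paths(a,b)$ denotes the space of paths between them in the fibre.

An $n$-cell $u\colon x\to y$ of $X$ is an \emph{isomorphism} if there are $v,w$ such that $\Paths(u\ast v,\id_x)$ and $\Paths(w\ast u,\id_y)$ are non-empty.
The isomorphisms form a union of components $X_n^\iso\subseteq X_n$.
The \emph{equivalences} of $X$ are defined coinductively, just as in the strict case.

\begin{definition}\label{def:weak}
We say that $X\in\Seg(\Theta)$ is \emph{Rezk complete} if $\id\colon X_{n-1}\to X_n^\iso$ is an equivalence for all $n\geq1$.
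It is a \emph{weak $\omega$-category} if moreover every equivalence in $X$ is an isomorphism.
We write $\Wk\subseteq\Seg(\Theta)$ for the full subcategory of weak $\omega$-categories.
\end{definition}

We identify spaces with the constant presheaves.
These are precisely the weak $\omega$-categories in which all cells of positive dimension are isomorphisms.

\section{Completeness via walking equivalences}\label{sec:completeness}
In this section, we show that the two conditions of Definition~\ref{def:weak} together amount to locality with respect to walking equivalences.

The recipe of Subsection~\ref{subsec:walking} involves only cell attachments, binary composites and identities.
We may therefore carry it out in $\Seg(\Theta)$, obtaining objects $\Ew{n,m}$ and $\Ew{n}$, and maps $j^n\colon\Gl{n-1}\to\Ew{n}$.

Fix $X\in\Seg(\Theta)$ and put $W_n=\Map(\Ew{n},X)$.
For an $n$-cell $u\colon x\to y$, let $W(u)$ be the fibre of $W_n\to X_n$ over $u$.
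It is the limit of the corresponding fibres $W^m(u)$ of $\Map(\Ew{n,m},X)\to X_n$.
For parallel $n$-cells $a,b$, let $\Eq(a,b)$ be the fibre of $W_{n+1}\to X(\partial\Gl{n+1})$.
Since $\Ew{n}$ is obtained by gluing two copies of $\Ew{n+1}$ along $p$ and $q$, we have
\begin{equation}\label{eqn:W-recursion}
W(u)\simeq\Bigl(\sum_v\Eq(u\ast v,\id_x)\Bigr)\times\Bigl(\sum_w\Eq(w\ast u,\id_y)\Bigr),
\end{equation}
where $\sum$ denotes the total space of a family over $X_n(y,x)$.
Let $I(u)$ be the space defined by the same formula with $\Paths$ in place of $\Eq$.

\begin{lemma}\label{lem:witnesses}\leavevmode
\begin{enumerate}
\item The space $W(u)$ is non-empty if and only if $u$ is an equivalence.
\item Every isomorphism is an equivalence.
\item The space $I(u)$ is contractible if $u$ is an isomorphism, and empty otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn:W-recursion}, the cells $u$ with $W(u)\neq\emptyset$ form a class with the defining property of the equivalences.
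Conversely, if $u$ is an equivalence, we can extend it over $\Ew{n,m}$ for one $m$ after another, sending marked cells to equivalences.
This proves (1).

A path between parallel $n$-cells gives an $(n+1)$-cell lying in the component of an identity, and this is an isomorphism.
So the isomorphisms also have the defining property, which proves (2).

If $u$ is an isomorphism, then $u\ast-\colon X_n(y,x)\to X_n(x,x)$ and $-\ast u\colon X_n(y,x)\to X_n(y,y)$ are equivalences of spaces, and $I(u)$ is a product of fibres of these maps.
Otherwise $I(u)$ is empty by definition.
\end{proof}

\begin{proposition}\label{prop:completeness}
An object $X\in\Seg(\Theta)$ is a weak $\omega$-category if and only if it is local with respect to $j^n\colon\Gl{n-1}\to\Ew{n}$ for all $n\geq1$.
In that case $W_n\to X_n$ is an equivalence onto $X_n^\iso$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:witnesses} applied to $\Gl{n-1}$, the map $\Gl{n}\to\Gl{n-1}$ classifying the identity on the top cell extends to a retraction of $j^n$.
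This factors $\id\colon X_{n-1}\to X_n$ as
\[
X_{n-1}\xrightarrow{\ r_n\ }W_n\longrightarrow X_n,
\]
and $X$ is $j^n$-local if and only if $r_n$ is an equivalence.

Suppose that every $r_n$ is an equivalence.
Taking fibres of $r_{n+1}$ over $X(\partial\Gl{n+1})$ gives $\Paths(a,b)\simeq\Eq(a,b)$, naturally in the pair $(a,b)$.
Hence $W(u)\simeq I(u)$ by \eqref{eqn:W-recursion}.
By Lemma~\ref{lem:witnesses}, every equivalence is an isomorphism and $W_n\simeq X_n^\iso$.
Composing with $r_n$, we see that $X$ is Rezk complete.

Conversely, let $X$ be a weak $\omega$-category.
If $u$ is not an isomorphism, then $W(u)$ is empty.
If it is, let $V^m(u)\subseteq W^m(u)$ be the union of the components on which all marked cells are sent to isomorphisms.
A map $\Ew{n}\to X$ sends every marked cell to an equivalence, hence to an isomorphism, so $W(u)=\lim_m V^m(u)$.
By Rezk completeness, the space of isomorphisms $a\to b$ is $\Paths(a,b)$.
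Therefore each fibre of $V^{m+1}(u)\to V^m(u)$ is a product of spaces $I(u')$ with $u'$ an isomorphism, and is contractible.
As $V^0(u)$ is a point, $W(u)$ is contractible.
Thus $W_n\simeq X_n^\iso$, and $r_n$ is an equivalence by Rezk completeness.
\end{proof}

In particular, $\Wk$ is a presentable reflective subcategory of $\Seg(\Theta)$.

\section{Segal presheaves on finite polygraphs}\label{sec:polygraphs}
In this section, we construct the square \eqref{eqn:main-square} and prove that it is a pullback.
We then record a few consequences for later use.

\subsection{The definition of Segal presheaves}
A \emph{cell attachment} is a pushout square in $\oCat$ of the form
\[
\begin{tikzcd}
\partial\Gl{n}\arrow[r]\arrow[d,"\iota^n"'] & A\arrow[d]\\
\Gl{n}\arrow[r] & A\cup\Gl{n}.
\end{tikzcd}
\]
By a \emph{finite polygraph} we mean a strict $\omega$-category obtained from $\emptyset$ by finitely many cell attachments.
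The cells may always be attached in order of dimension; see \cite{Polygraphs} for background.
We write $\Pol\subseteq\oCat$ for the \emph{full} subcategory of finite polygraphs.
Its objects are finitely presentable in $\oCat$.

\begin{definition}
A presheaf of spaces on $\Pol$ is \emph{Segal} if it sends $\emptyset$ to a point and cell attachments to pullbacks.
We write $\Seg(\Pol)$ for the $\infty$-category of Segal presheaves.
\end{definition}

This is a reflective subcategory of the presheaves on $\Pol$, closed under filtered colimits.
A cocontinuous functor out of $\Seg(\Pol)$ is the same as a functor out of $\Pol$ which sends $\emptyset$ to an initial object and cell attachments to pushouts.

The free strict $\omega$-category on a finite globular set is built by attaching its cells one at a time.
Hence we have an inclusion $i\colon\Theta\to\Pol$, and restriction defines a functor $i^*\colon\Seg(\Pol)\to\Seg(\Theta)$.
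We write $i_!$ for its left adjoint.
We also have the functor
\[
\nu\colon\oCat\to\Seg(\Pol),\qquad \nu A=\Hom(-,A),
\]
which preserves filtered colimits and restricts to the Yoneda embedding on $\Pol$.

\begin{lemma}\label{lem:discrete}
The functors $\nu$ and $i^*$ give equivalences between $\oCat$, the set-valued Segal presheaves on $\Pol$, and the set-valued Segal presheaves on $\Theta$.
\end{lemma}
\begin{proof}
We know that $i^*\nu$ is an equivalence onto the third category.
Let $X$ be a set-valued Segal presheaf on $\Pol$, and write $i^*X=i^*\nu A$.
The right Kan extension of $i^*X$ along $i$ is $\nu A$, so there is a natural map $X\to\nu A$ which is bijective on globular sums.
Both presheaves are Segal.
So this map is bijective on $\partial\Gl{n}$ by induction on $n$, and then on every finite polygraph by induction on the number of cells.
\end{proof}

The next lemma says that cell complexes in $\oCat$ are already cell complexes in the homotopical sense.

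\begin{lemma}\label{lem:nu}
On cofibrant objects, $\nu$ preserves coproducts and pushouts along cofibrations.
\end{lemma}
\begin{proof}
Call a strict $\omega$-category \emph{flat} if it is a filtered colimit of finite polygraphs.
Since finite polygraphs are finitely presentable, the flat objects form a copy of $\mathrm{Ind}(\Pol)$ which is closed under filtered colimits and retracts.

By the Yoneda lemma, $\nu\emptyset$ is initial and $\nu$ sends cell attachments in $\Pol$ to pushouts.
Let $A=\operatorname{colim}P_\alpha$ be flat.
A map $\partial\Gl{n}\to A$ factors through some stage, and the resulting cell attachment is the filtered colimit of the cell attachments to the later stages.
Hence $A\cup\Gl{n}$ is flat, and $\nu$ sends this cell attachment to a pushout.

Now let $A\to A'$ be a map between flat objects, and let $A\to B$ be a transfinite composite of cell attachments.
By transfinite induction, using the pasting law for pushouts at successor stages, $B$ and $B\amalg_AA'$ are flat and $\nu$ preserves this pushout.
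Any cofibration with domain $A$ is a retract under $A$ of such a composite, so the same holds for it.
Taking $A=\emptyset$ shows that cofibrant objects are flat.
This proves the assertion about pushouts, and hence about finite coproducts.
An arbitrary coproduct is a filtered colimit of finite ones.
\end{proof}

\begin{definition}
A Segal presheaf $X$ on $\Pol$ is \emph{complete} if $i^*X$ is a weak $\omega$-category.
We write $\CSeg(\Pol)$ for the full subcategory of complete Segal presheaves.
\end{definition}

\begin{lemma}\label{lem:complete-local}
The functor $i_!$ sends $j^n\colon\Gl{n-1}\to\Ew{n}$ to $\nu j^n\colon\nu\Gl{n-1}\to\nu\Es{n}$.
Consequently, $\CSeg(\Pol)$ consists of the objects which are local with respect to all the maps $\nu j^n$.
\end{lemma}
\begin{proof}
The functor $i_!$ is cocontinuous and sends a globular sum $\theta$ to $\nu\theta$.
By Lemma~\ref{lem:nu} it sends $\partial\Gl{k}$ to $\nu\partial\Gl{k}$.
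We now follow the construction of $\Ew{n}$ one cell at a time.
Suppose that some finite stage is sent to $\nu P$, where $P$ is the corresponding stage of $\Es{n}$.
The next attaching map is sent to a map $\nu\partial\Gl{k}\to\nu P$.
Such a map is just a parallel pair of cells of $P$, and in this case the pair is given by the same composites and identities as in the construction of $\Es{n}$.
So the next stages also correspond, by Lemma~\ref{lem:nu}.
Passing to the colimit proves the first assertion, and the second follows from Proposition~\ref{prop:completeness}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
The functor which sends $A\in\Str$ to the presheaf $P\mapsto\Map(\gamma P,A)$ is an equivalence
\[
\Str\simeq\CSeg(\Pol).
\]
\end{theorem}
\begin{proof}
Let $L\colon\Seg(\Pol)\to\CSeg(\Pol)$ be the reflection, which exists by Lemma~\ref{lem:complete-local}.
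We construct a functor in each direction.

By Theorem~\ref{thm:FHM}, a trivial cofibration with cofibrant domain is a retract of a transfinite composite of pushouts of maps $j^n$, all taken among cofibrant objects.
By Lemmas~\ref{lem:nu} and~\ref{lem:complete-local}, $L\nu$ inverts it.
By Ken Brown's lemma, $L\nu$ inverts all weak equivalences between cofibrant objects.
It therefore induces a functor
\[
\Phi\colon\Str\to\CSeg(\Pol)
\]
with $\Phi\gamma\simeq L\nu$ on cofibrant objects.
Every family of objects of $\Str$ comes from a family of cofibrant objects, and every span comes from a span of cofibrations between cofibrant objects.
So $\Phi$ preserves coproducts and pushouts by Lemma~\ref{lem:nu}, and hence is cocontinuous.

The restriction of $\gamma$ to $\Pol$ preserves $\emptyset$ and sends cell attachments to pushouts.
It thus extends to a cocontinuous functor $\Psi\colon\Seg(\Pol)\to\Str$.
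The composite $\Psi\nu$ is the left Kan extension of $\gamma|_\Pol$ to $\oCat$, so we have a natural map $\Psi\nu A\to\gamma A$.
It is an equivalence when $A$ is a finite polygraph.
On cofibrant objects, both sides preserve cell attachments and transfinite composites of them.
Hence the map is an equivalence for all cell complexes $A$, and so for their retracts, the cofibrant objects.

In particular $\Psi$ sends $\nu j^n$ to the equivalence $\gamma j^n$.
Thus $\Psi\simeq\Psi'L$ for a cocontinuous functor $\Psi'\colon\CSeg(\Pol)\to\Str$.
On cofibrant objects we have $\Psi'\Phi\gamma\simeq\Psi\nu\simeq\gamma$, so $\Psi'\Phi\simeq\id$.
The cocontinuous functors $\Phi\Psi'L$ and $L$ agree on $\Pol$, so they are equivalent and $\Phi\Psi'\simeq\id$.
Therefore $\Phi$ is an equivalence.
Finally,
\[
(\Phi A)(P)\simeq\Map(L\nu P,\Phi A)\simeq\Map(\Phi\gamma P,\Phi A)\simeq\Map(\gamma P,A),
\]
naturally in $P$ and $A$.
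\end{proof}

\begin{definition}
The \emph{underlying weak $\omega$-category} of $A\in\Str$ is $UA=i^*\Phi A$, that is, $\theta\mapsto\Map(\gamma\theta,A)$.
The functor $U\colon\Str\to\Wk$ has the left adjoint $\St=\Psi i_!$.
A \emph{strictification} of $X\in\Wk$ is an object $A\in\Str$ together with an equivalence $UA\simeq X$.
\end{definition}

Theorem~\ref{thm:main} says that \eqref{eqn:main-square} is a pullback.
Taking fibres, we obtain the following.

\begin{corollary}\label{cor:criterion}
The space of strictifications of a weak $\omega$-category is equivalent to the space of its extensions to a Segal presheaf on $\Pol$.
\end{corollary}

\begin{remark}\label{rem:unique-witness}
By Proposition~\ref{prop:completeness} and Lemma~\ref{lem:complete-local}, we have $\Map(\gamma\Es{n},A)\simeq(UA)_n^\iso$.
So the homotopy fibre of $\Map(\gamma\Es{n},A)\to\Map(\gamma\Gl{n},A)$ over an equivalence is contractible.
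This is the strict form of the essential uniqueness of witnesses anticipated in the introduction of \cite{FHM}.
\end{remark}

\subsection{Discrete objects and groupoids}
From now on we suppress $\gamma$ from the notation.

\begin{proposition}\label{prop:gaunt}
The $0$-truncated objects of $\Str$ form a category equivalent to the full subcategory $\Gaunt\subseteq\oCat$ of gaunt $\omega$-categories.
Every finite polygraph is gaunt, and $\Pol\to\Str$ is fully faithful.
\end{proposition}
\begin{proof}
Since $\CSeg(\Pol)$ is closed under limits in presheaves, its $0$-truncated objects are the set-valued ones.
By Lemma~\ref{lem:discrete} these are the complete presheaves of the form $\nu A$.
By Definition~\ref{def:weak}, $\nu A$ is complete if and only if $A$ is gaunt.

Let $P$ be a finite polygraph.
We show by descending induction on $n$ that its equivalence $n$-cells are identities.
For large $n$, all $n$-cells are identities.
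If the claim holds for $n+1$, then an equivalence $n$-cell $u$ satisfies $u\ast v=\id$ for some $v$.
Consider the strict $n$-category with one cell in each dimension below $n$ and with $(\mathbb{N},+)$ as its $n$-cells.
The $n$-skeleton of $P$ maps to it by sending each $n$-dimensional generator to $1$.
The images of $u$ and $v$ add up to $0$, so $u$ has image $0$.
Thus no $n$-dimensional generator occurs in $u$, and $u$ is an identity.

It follows that $\Phi P\simeq L\nu P\simeq\nu P$, which gives the last assertion.
\end{proof}

For a strict $\omega$-category $A$, let $\tau_1A$ be its reflection into categories, obtained by identifying $1$-cells which are joined by a $2$-cell.

\begin{lemma}\label{lem:cells}
Let $A$ be a strict $\omega$-category.
\begin{enumerate}
\item Given $\partial\Gl{n}\to A$, every component of the corresponding fibre of $(UA)_n\to(UA)(\partial\Gl{n})$ contains an $n$-cell of $A$ with this boundary.
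\item If all cells of $A$ of positive dimension are equivalences, then $UA$ is a space.
\item If $UA$ is a space, then $\tau_1A$ is equivalent to its fundamental groupoid.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is the homotopy extension property of the cofibration $\iota^n$ with respect to the fibrant object $A$.
By (1) and induction, every component of $(UA)_n$ contains a cell of $A$.
Equivalences of $A$ remain equivalences in $UA$, and this gives (2).
For (3), the cases $n=0,1,2$ of (1) say that the evident functor from $\tau_1A$ to the fundamental groupoid is essentially surjective, full and faithful.
\end{proof}

\section{The universal property and unicity}\label{sec:universal}
In this section, we characterise $\Str$ without reference to strict equalities between composites, and then compute its automorphism group.

\subsection{Theories in which all diagrams commute}
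Let $\mathcal{C}$ be a presentable $\infty$-category and $F\colon\Wk\to\mathcal{C}$ a cocontinuous functor.
We think of $\mathcal{C}$ as a theory of $\omega$-categories, with the right adjoint of $F$ as its forgetful functor.
We also write $F$ for the composite of $F$ with the reflection $\Seg(\Theta)\to\Wk$.

\begin{definition}
Let $\Cell(F)\subseteq\mathcal{C}$ be the full subcategory of objects obtained from the initial object by finitely many pushouts of the maps $F(\partial\Gl{n})\to F(\Gl{n})$.
We say that \emph{all diagrams commute for $F$} if the mapping spaces of $\Cell(F)$ are discrete.
\end{definition}

In other words, in a finitely generated free object of the theory, the space of identifications between any two cells is empty or contractible.

\begin{theorem}\label{thm:universal}
All diagrams commute for $\St\colon\Wk\to\Str$.
If all diagrams commute for $F\colon\Wk\to\mathcal{C}$, then the space of cocontinuous functors $F'\colon\Str\to\mathcal{C}$ equipped with an equivalence $F'\circ\St\simeq F$ is contractible.
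\end{theorem}
\begin{proof}
The functor $\St$ sends $\partial\Gl{n}\to\Gl{n}$ to $\iota^n$.
So $\Cell(\St)\simeq\Pol$ by Proposition~\ref{prop:gaunt}, which proves the first assertion.

By Theorem~\ref{thm:main}, a cocontinuous functor $\Str\to\mathcal{C}$ is the same as a functor $H\colon\Pol\to\mathcal{C}$ such that
\begin{itemize}
\item[(a)] $H$ preserves the initial object and sends cell attachments to pushouts, and
\item[(b)] the cocontinuous extension of $H$ to $\Seg(\Pol)$ inverts the maps $\nu j^n$.
\end{itemize}
Precomposition with $\St$ corresponds to restriction to $\Theta$.
If $H$ satisfies (a) and extends $F|_\Theta$, then the composite of its cocontinuous extension with $i_!$ is $F$.
In that case (b) holds automatically, by Lemma~\ref{lem:complete-local}.
We must therefore show that the space of extensions of $F|_\Theta$ satisfying (a) is contractible.

Any such extension sends $\iota^n$ to $F(\partial\Gl{n})\to F(\Gl{n})$, and so takes values in the ordinary category $\Cell(F)$.
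The objects $F(\theta)$ and $F(\partial\Gl{n})$ lie in $\Cell(F)$ in any case, since $\theta$ and $\partial\Gl{n}$ are built in $\Seg(\Theta)$ by attaching finitely many cells.
For $Z\in\Cell(F)$, the presheaf $\Hom(F-,Z)$ on $\Theta$ is Segal and set-valued, so it defines a strict $\omega$-category $RZ$.

If $H$ is an extension satisfying (a), then $\Hom(H-,Z)$ is a set-valued Segal presheaf on $\Pol$ which extends $\Hom(F-,Z)$.
By Lemma~\ref{lem:discrete} there is a unique isomorphism
\begin{equation}\label{eqn:corepresent}
\Hom(HP,Z)\cong\Hom(P,RZ)
\end{equation}
which is natural in $P$ and $Z$ and extends the given one for $P\in\Theta$.
By the Yoneda lemma, $H$ is unique up to unique isomorphism.

For existence, we show that the right-hand side of \eqref{eqn:corepresent} is corepresentable for every $P\in\Pol$.
For $\emptyset$, for globular sums and for $\partial\Gl{n}$, it is corepresented by the corresponding value of $F$.
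Suppose that it is corepresented by $HP$ for some $P$.
Then a map $\partial\Gl{n}\to P$ induces a map $F(\partial\Gl{n})\to HP$.
The pushout of $F(\partial\Gl{n})\to F(\Gl{n})$ along this map, formed in $\mathcal{C}$, lies in $\Cell(F)$ and corepresents the functor associated with $P\cup\Gl{n}$.
This defines $H$ and shows that it satisfies (a).
\end{proof}

Passing to right adjoints gives a general strictification theorem.

\begin{corollary}
If all diagrams commute for $F\colon\Wk\to\mathcal{C}$, then the forgetful functor $\mathcal{C}\to\Wk$ factors through $U$.
Thus the weak $\omega$-categories underlying objects of $\mathcal{C}$ admit functorial strictifications.
\end{corollary}

\subsection{Autoequivalences}
For each set $S$ of positive integers, reversing the cells whose dimension lies in $S$ defines an automorphism of $\oCat$.
It preserves equivalence cells and weak equivalences.
We thereby obtain an action of the product group $(\ZZ/2)^\omega$ on $\Str$.

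\begin{theorem}\label{thm:unicity}
This action identifies the space of autoequivalences of $\Str$ with the discrete group $(\ZZ/2)^\omega$.
\end{theorem}
\begin{proof}
Let $\alpha$ be an autoequivalence of $\Str$.
By Proposition~\ref{prop:gaunt} it restricts to an autoequivalence of $\Gaunt$.
We first show that $\alpha\Gl{n}\cong\Gl{n}$.

The globes jointly detect isomorphisms in $\Gaunt$, and hence so do the objects $\alpha\Gl{m}$.
As $\iota^n$ is a non-invertible monomorphism, some map $f\colon\alpha\Gl{m}\to\Gl{n}$ does not factor through it.
Then $f$ sends some $n$-cell to the top cell of $\Gl{n}$, and this $n$-cell defines a section of $f$.
Thus $\alpha^{-1}\Gl{n}$ is a retract of $\Gl{m}$.
The image of any endomorphism of $\Gl{m}$ is generated by a single cell and is a globe, so $\alpha^{-1}\Gl{n}\cong\Gl{k}$ for some $k$.
Since $\Gl{n}$ has exactly $2n+1$ endomorphisms, we have $k=n$.

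Globes have no non-trivial automorphisms.
So, for each $n\geq1$, the functor $\alpha$ either fixes or exchanges the two monomorphisms $\Gl{n-1}\to\Gl{n}$.
This defines a homomorphism from the group of components of the space of autoequivalences to $(\ZZ/2)^\omega$, of which the action above is a section.

Suppose that $\alpha$ lies in the kernel.
Then for gaunt $A$ the bijections $\Hom(\Gl{n},A)\cong\Hom(\Gl{n},\alpha A)$ form a natural isomorphism of globular sets.
Transport the compositions and identities of $\alpha A$ to $A$ along it.
By the Yoneda lemma in $\Gaunt$, the transported $j$-composition of $n$-cells is given by an $n$-cell of $\Gl{n}\amalg_{\Gl{j}}\Gl{n}$.
By induction on $n$, this cell has the same source and target as the usual composite.
But $\Gl{n}\amalg_{\Gl{j}}\Gl{n}$ has at most one $n$-cell with given source and target, so the two compositions agree.
The same argument in $\Gl{n-1}$ applies to identities.
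Hence $\alpha$ is isomorphic to the identity on $\Gaunt$, and in particular on $\Pol$.

By Theorem~\ref{thm:main}, restriction to $\Pol$ is fully faithful on cocontinuous endofunctors of $\Str$.
So $\alpha\simeq\id$.
For the same reason, the space of automorphisms of $\id_{\Str}$ is the set of automorphisms of $\id_\Pol$.
Such an automorphism is trivial on the globes, and therefore trivial by naturality.
\end{proof}

\section{Polygraphic homology}\label{sec:homology}
In this section, we show that the stabilisation of $\Str$ is the derived $\infty$-category $D(\ZZ)$.

Abelian group objects in $\oCat$ are equivalent to non-negatively graded chain complexes \cite{Bourn}.
We write $K$ for the resulting functor from chain complexes to $\oCat$, and $\lambda$ for its left adjoint.
This is a Quillen adjunction, and \emph{polygraphic homology} is the left derived functor of $\lambda$; see \cite{Metayer,Guetta,Polygraphs}.
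Except in Proposition~\ref{prop:hurewicz}, we use the same letters for the derived adjunction
\[
\lambda\colon\Str\rightleftarrows D(\ZZ)_{\geq0}\colon K.
\]
We have $\lambda\Gl{0}=\ZZ$.
So, by Lemma~\ref{lem:cells}, $UKM$ is the space $\Map(\ZZ,M)$, and in particular $K$ is conservative.
The functor $K$ lifts to pointed objects, and we write $\widetilde\lambda$ for the left adjoint of this lift.

\subsection{A Hurewicz theorem}

\begin{proposition}\label{prop:hurewicz}
Let $A$ be a strict $\omega$-category with exactly one $0$-cell and one $1$-cell, in which all cells of positive dimension are equivalences.
Then the underived unit $A\to K\widetilde\lambda A$ is a weak equivalence.
\end{proposition}
\begin{proof}
By the Eckmann--Hilton argument, $\ast_0$ and $\ast_1$ coincide and make $A$ into a commutative monoid in $\oCat$.
We write this operation additively, and identify each cell with its iterated identities.
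In any commutative monoid in $\oCat$, if $u$ and $v$ are composable along a $j$-cell $b$, then
\begin{equation}\label{eqn:composite-sum}
u+v=(u\ast_jb)+(b\ast_jv)=(u+b)\ast_j(v+b)=(u\ast_jv)+b.
\end{equation}
In particular, a pointed map from $A$ to an abelian group object is additive.
We will construct a weak equivalence from $A$ to an abelian group object which is the group completion in each dimension.
Such a map has the universal property of the unit.

Let $k\geq2$.
Suppose that $B$ is a commutative monoid in $\oCat$ whose cells of positive dimension are equivalences, and such that $B_j$ is a group for $j<k$.
By \eqref{eqn:composite-sum}, the compositions $\ast_j$ with $j<k$ are given by $u\ast_jv=u+v-b$.
Let $Z\subseteq B_k$ be the submonoid of cells $0\to0$, and put
\[
B'_j=B_j\quad(j<k),\qquad B'_j=B_j[Z^{-1}]\quad(j\geq k).
\]
Localisation at $Z$ is the filtered colimit of the translations $z+-$ for $z\in Z$.
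These translations preserve $(k-1)$-dimensional boundaries and the compositions $\ast_j$ with $j\geq k$.
So these compositions pass to $B'$, where they are again additive and satisfy the axioms of a strict $\omega$-category among themselves.
For $j<k$ define $\ast_j$ on $B'$ by the formula $u+v-b$.
The remaining axioms follow from additivity.
Thus $B'$ is a commutative monoid in $\oCat$, and $B\to B'$ is a homomorphism.

The monoid $B'_k$ is a group.
Indeed, each $u\colon x\to y$ in $B_k$ is an equivalence, so there is a cell $v\colon y\to x$, and $u+v-x-y$ belongs to $Z$.

Next let $x,y$ be parallel $(k-1)$-cells.
Translation by $z\in Z$ acts on the hom $\omega$-category $B(x,y)$ as whiskering with the equivalence $z+x\colon x\to x$.
It is therefore a weak equivalence, by Theorem~\ref{thm:LMW}.
So $B'(x,y)$ is the colimit of a filtered diagram of weak equivalences.
Any cell of the colimit whose boundary comes from $B(x,y)$ appears, with that boundary, at some stage of the diagram, and so is equivalent to a cell coming from $B(x,y)$.
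Hence $B(x,y)\to B'(x,y)$ is a weak equivalence.
As $B\to B'$ is bijective below dimension $k$, it is a weak equivalence too.

The cells of $B'$ of dimension greater than $k$ are equivalences, because they come from some stage of one of these diagrams.
Those of positive dimension at most $k$ are strictly invertible, by \eqref{eqn:composite-sum}.
So $B'$ satisfies our hypotheses with $k+1$ in place of $k$.
Starting from $A$ and $k=2$, we obtain a sequence of weak equivalences which is eventually constant in each dimension.
Its colimit is the required map.
\end{proof}

Let $S^n\in\Str_*$ be the $n$-fold suspension of $S^0=\Gl{0}\amalg\Gl{0}$, formed by pushouts in the $\infty$-category $\Str_*$ of pointed objects.

\begin{corollary}\label{cor:spheres}\leavevmode
\begin{enumerate}
\item For $n\geq2$, the unit $S^n\to K\widetilde\lambda S^n\simeq K(\ZZ[n])$ is an equivalence.
\item For each abelian group $M$, the counit $\widetilde\lambda K(M[2])\to M[2]$ is an equivalence.
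\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $Q^n=\Es{n}\amalg_{\partial\Gl{n}}\Gl{0}$.
This is cofibrant, and for $n\geq2$ it satisfies the hypotheses of Proposition~\ref{prop:hurewicz}, since all its generators of positive dimension are equivalences.
So it suffices to prove $Q^n\simeq S^n$.

For $A\in\Str_*$ put $X=UA$, and let $T_n$ be the fibre of $X_n\to X(\partial\Gl{n})$ over the base point.
For $n\geq1$ let $T_n^\iso\subseteq T_n$ consist of the isomorphisms; it contains the base point.
By Remark~\ref{rem:unique-witness} we have $\Map_*(Q^n,A)\simeq T_n^\iso$.
Rezk completeness gives $T_n^\iso\simeq\Omega T_{n-1}$, and hence $T_n^\iso\simeq\Omega^nX_0$ by induction.
These equivalences are natural in $A$, and $\Omega^nX_0\simeq\Map_*(S^n,A)$.

(2) By attaching cells of dimension at least $2$ to $\Gl{0}$, we obtain a cofibrant $A$ with a trivial fibration $A\to K(M[2])$.
Trivial fibrations reflect equivalences, so Proposition~\ref{prop:hurewicz} applies to $A$.
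Thus the derived unit at $K(M[2])$ is an equivalence.
By a triangle identity $K$ inverts the counit, and $K$ is conservative.
\end{proof}

\subsection{The stabilisation}
For a presentable $\infty$-category $\mathcal{C}$, the stabilisation $\Sp(\mathcal{C})$ is the limit of the tower of loop functors on $\mathcal{C}_*$.
The functor $\Sigma^\infty_+\colon\mathcal{C}\to\Sp(\mathcal{C})$ is the universal cocontinuous functor to a presentable stable $\infty$-category \cite[Corollary~1.4.4.5]{HA}.

\begin{theorem}\label{thm:stable}
Polygraphic homology induces an equivalence $\Sp(\Str)\simeq D(\ZZ)$.
Consequently, every cocontinuous functor from $\Str$ to a presentable stable $\infty$-category factors through $\lambda\colon\Str\to D(\ZZ)$ by an essentially unique cocontinuous functor.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, an object of $\Sp(\Str)$ is a functor $E\colon\Pol^\op\to\Sp$ such that each $E_k=\Omega^\infty\Sigma^kE$ is a complete Segal presheaf.
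The presheaves $E_k$ are all Segal if and only if $E$ sends $\emptyset$ to $0$ and cell attachments to pullbacks.
Assume this, and consider the map
\[
E(\Gl{n}\amalg_{\Gl{n-1}}\Gl{n})\to E(\Gl{n})\times_{E(\Gl{n-1})}E(\Gl{n}),\qquad(u,v)\mapsto(u,u\ast v),
\]
where the fibre product is taken over the source maps.
It is a map of spectra over $E(\Gl{n})$.
On the fibres over $u=0$ it is the identity, by the unit law, so it is an equivalence.
Together with the dual statement, this shows that every cell of positive dimension in $E_k$ is an isomorphism.
Hence the $E_k$ are all complete if and only if $\id\colon E(\Gl{n-1})\to E(\Gl{n})$ is an equivalence for all $n\geq1$.

It follows that $\Sp(\Str)$ is closed under colimits in $\mathrm{Fun}(\Pol^\op,\Sp)$, and that evaluation at $\Gl{0}$ is conservative and cocontinuous.
In particular, the object $R=\Sigma^\infty_+\Gl{0}$, which corepresents this evaluation, generates $\Sp(\Str)$ under colimits and desuspensions.

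Let $\bar\lambda\colon\Sp(\Str)\to D(\ZZ)$ be induced by $\lambda$, and let $\bar K$ be its right adjoint.
The composite of $\bar K$ with evaluation at $\Gl{0}$ is the forgetful functor $D(\ZZ)\to\Sp$.
So $\bar K$ is conservative and cocontinuous.
It therefore suffices to show that the unit $R\to\bar K\bar\lambda R=\bar K\ZZ$ is an equivalence.

We have $(\bar K\ZZ)_n=K(\ZZ[n])$.
For $E\in\Sp(\Str)$, the map $\Map(\bar K\ZZ,E)\to\Map(R,E)$ is thus the limit over $n$ of the maps
\[
\Map_*\bigl(K(\ZZ[n]),E_n\bigr)\to\Map_*(S^n,E_n)\simeq\Map_*(S^0,E_0).
\]
These are equivalences for $n\geq2$ by Corollary~\ref{cor:spheres}.
\end{proof}

\begin{remark}
The first paragraph of this proof applies with $\Theta$ in place of $\Pol$.
It shows that the objects of $\Sp(\Wk)$ are the constant presheaves of spectra.
Thus $\Sp(\Wk)\simeq\Sp$, and $\St$ induces the functor $\ZZ\otimes-\colon\Sp\to D(\ZZ)$ on stabilisations.
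\end{remark}

\section{Inequivalent strictifications}\label{sec:nonunique}
In this section, we show that an object of $\Str$ is not determined by its underlying weak $\omega$-category.
For spaces, a map which kills a cohomology class $a$ also kills $\Sq^2a$.
We will see that this fails in $\Str$.

Put $K_n=K(\Ft[n])$, so that $UK_n$ is the Eilenberg--Mac Lane space $K(\Ft,n)$, and write
\[
H^n_\pol(A)=\pi_0\Map(A,K_n)=\Hom_{D(\ZZ)}(\lambda A,\Ft[n]).
\]
For a finite group $G$, let $\BG$ be the corresponding groupoid with one object, regarded as a strict $\omega$-category.
Let $\EG\to\BG$ be its universal cover, and let $BG$ be the classifying space.
The cohomological part of the next lemma is a special case of results of \cite{LM,Guetta}.

\begin{lemma}\label{lem:BG}
The map $(\EG)_{hG}\to\BG$ from the homotopy quotient is an equivalence in $\Str$.
Moreover $U\BG\simeq BG$, and $U$ induces an isomorphism $H^n_\pol(\BG)\cong H^n(BG;\Ft)$.
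\end{lemma}
\begin{proof}
Choose a projectively cofibrant strict $\omega$-category $A$ with $G$-action and an equivariant trivial fibration $A\to\EG$.
The homotopy quotient is then $A/G$.
Since $G$ acts freely on the objects of $A$, two composable orbits of cells have composable representatives, which are unique up to the diagonal action.
So the cells of $A/G$ are the orbits of cells of $A$, and $A\cong(A/G)\times_{\BG}\EG$.
Every map $\Gl{n}\to\BG$ lifts to $\EG$.
Hence each lifting problem of $\iota^n$ against $A/G\to\BG$ comes from one against $A\to\EG$, and $A/G\to\BG$ is a trivial fibration.

As $\EG$ is terminal in $\Str$, we have obtained an equivalence $\St(BG)\to\BG$.
It remains to show that its transpose $BG\to U\BG$ is an equivalence, for then the last assertion follows by adjunction.
By Lemma~\ref{lem:cells}, $U\BG$ is a connected space.
The map $\EG\to\BG$ is an $\omega$-equifibration, hence a fibration, and its fibre is the set $G$.
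So $U\EG\to U\BG$ is a $G$-invariant map from a contractible space whose fibre is a free transitive $G$-set.
Therefore $BG=(U\EG)_{hG}\to U\BG$ is an equivalence.
\end{proof}

Now let $G=(\ZZ/2)^5$, so that $H^*(BG;\Ft)=\Ft[x_1,\dots,x_5]$.
Consider the classes
\[
a=\sum_ix_i^3,\qquad\Sq^1a=\sum_ix_i^4,\qquad b=\Sq^2a=\sum_ix_i^5.
\]
Let $\zeta\in\mathbb{F}_{16}$ be a primitive fifth root of unity.
Substituting $x_i=\zeta^i$ sends $a$ and $\Sq^1a$ to $0$, and sends $b$ to $1$.
Hence
\begin{equation}\label{eqn:not-in-ideal}
b\text{ does not lie in the ideal }(a,\Sq^1a).
\end{equation}
By Lemma~\ref{lem:BG} we may regard $a$ and $b$ as maps $\BG\to K_3$ and $\BG\to K_5$ in $\Str$.
Let $Y\to\BG$ be the fibre of $a$.

\begin{proposition}\label{prop:no-steenrod}
The restriction $b|_Y\colon Y\to K_5$ is not null in $\Str$, but its image under $U$ is null.
\end{proposition}
\begin{proof}
Since $U$ preserves limits, $UY$ is the fibre of $a\colon BG\to K(\Ft,3)$.
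The class $a$ vanishes on this space, and so does $\Sq^2a$.

For the first assertion, let $Z=Y\times_{\BG}\EG$.
This object carries an action of $G$, and its underlying object is $\Omega K_3\simeq K_2$.
The map $Z_{hG}\to(\EG)_{hG}\simeq\BG$ factors through $Y$.
So it is enough to show that $b$ is non-zero in $H^5_\pol(Z_{hG})$.

We regard $\lambda Z$ as an object of $D(\ZZ[G])$.
As $\lambda$ is cocontinuous, the map $H^n_\pol(\BG)\to H^n_\pol(Z_{hG})$ is the map
\begin{equation}\label{eqn:restriction}
\Hom_{D(\ZZ[G])}(\ZZ,\Ft[n])\to\Hom_{D(\ZZ[G])}(\lambda Z,\Ft[n])
\end{equation}
induced by the augmentation $\lambda Z\to\ZZ$.
By Corollary~\ref{cor:spheres}, the fibre of the augmentation has $\Ft$ in degree $2$ as its only homology, and $G$ necessarily acts trivially on it.
We therefore have a cofibre sequence
\[
\lambda Z\longrightarrow\ZZ\xrightarrow{\ a'\ }\Ft[3]
\]
in $D(\ZZ[G])$, and the kernel of \eqref{eqn:restriction} is $\Ext^{n-3}_{\ZZ[G]}(\Ft,\Ft)\circ a'$.
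For $n=3$ this kernel is $\{0,a'\}$.
It contains the non-zero class $a$, so $a'=a$.

The derived tensor product $\Ft\otimes_\ZZ\Ft$ is $\Ft\oplus\Ft[1]$, with trivial action of $G$.
Hence $\Ext^*_{\ZZ[G]}(\Ft,\Ft)$ is the free $H^*(BG;\Ft)$-module on the identity and the Bockstein $\Sq^1$.
So the kernel of \eqref{eqn:restriction} is the ideal $(a,\Sq^1a)$, which does not contain $b$ by \eqref{eqn:not-in-ideal}.
\end{proof}

\begin{theorem}\label{thm:nonunique}
The functor $U$ is not faithful on homotopy categories.
For every $m\geq1$ there are strict $4$-categories $A_0,\dots,A_m$, no two of which are connected by a zigzag of weak equivalences in $\oCat$, such that $UA_0,\dots,UA_m$ are all equivalent to a single $4$-type with finite homotopy groups.
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{prop:no-steenrod}.
Let $Y_0=Y\times K_4$ be the fibre of the null map $Y\to K_5$, and let $Y_1$ be the fibre of $b|_Y$.
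By the same proposition, $UY_0\simeq UY_1$.
This is a connected space whose only non-trivial homotopy groups are $\pi_1=G$ and $\pi_2=\pi_4=\ZZ/2$.
Put
\[
A_k=Y_1^k\times Y_0^{m-k}\qquad(0\leq k\leq m).
\]
Then all the spaces $UA_k$ are equivalent.

Let $p_k\colon A_k\to\mathsf{B}(G^m)$ be the projection, and let $N_k$ be the kernel of $p_k^*$ on the finite-dimensional vector space $H^5_\pol(\mathsf{B}(G^m))$.
The composite $Y_1\to Y\to Y_0$ lies over $\BG$, so $N_k\subseteq N_{k+1}$.
The class $b$ pulled back from the $(k+1)$-st factor belongs to $N_{k+1}$.
It does not belong to $N_k$, because the projection $A_k\to Y$ through the $(k+1)$-st factor has a section and $b|_Y\neq0$.
Thus the dimensions of the $N_k$ are strictly increasing.

Suppose that $f\colon A_k\to A_l$ is an equivalence in $\Str$.
Choose cofibrant models, so that $f$, $p_k$ and $p_l$ are strict $\omega$-functors.
By Lemma~\ref{lem:cells}, both $p_k$ and $p_lf$ induce equivalences of groupoids $\tau_1A_k\to\mathsf{B}(G^m)$.
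So there is an automorphism $\sigma$ of $G^m$ such that the functors induced by $\sigma p_k$ and $p_lf$ are naturally isomorphic.
The groupoid of arrows of $\mathsf{B}(G^m)$ is a path object in $\oCat$, so $\sigma p_k$ and $p_lf$ are homotopic.
It follows that $N_k$ and $N_l$ have the same dimension, and hence $k=l$.

Finally, let $A$ be a strict $\omega$-category representing $A_k$.
By Lemma~\ref{lem:cells}(1), two parallel $4$-cells of $A$ are joined by a $5$-cell if and only if they are homotopic in $UA$ relative to their boundary.
This relation is therefore a congruence, and dividing by it gives a strict $4$-category.
Since $UA$ is a $4$-type, the same lemma shows that any two parallel cells of dimension at least $5$ are joined by a cell.
So the quotient map is a trivial fibration, and $A_k$ is represented by a strict $4$-category.
\end{proof}

\end{document}
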